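\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{thm}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Sp{\mathbb{S}}
\DeclareMathOperator{\dive}{div}

\title{The vanishing diffusion limit in a congested crowd\\ holds for two populations and can fail for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider populations with different drifts, coupled by the constraint $\sum_i\rho_i\leqslant1$, and we let their individual diffusions tend to zero. For two populations we prove, in any dimension, that the limit solves the system without diffusion throughout the congested zone. For three populations this is false. We construct a fixed initial datum and fixed bounded divergence-free drifts on the two-dimensional torus for which a vanishing diffusion limit is fully congested and is not a weak solution, whatever the pressure. The construction rests on a stationary front that dissipates no entropy.
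\end{abstract}

\textbf{MS Classification:} 35K65, 35B25, 35L65, 76S05.

\section{Introduction}

In the macroscopic crowd model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, a density follows a desired velocity, corrected by a pressure which keeps it below $1$. M\'esz\'aros and Santambrogio \cite{MS} added a Brownian noise. For $N$ populations with desired velocities $v_i$, the equations are
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\rho_i+\dive\big(\rho_i(v_i-\nabla p)\big)=\eps\Delta\rho_i,\qquad i=1,\dots,N,\\[2pt]
\rho:=\rho_1+\dots+\rho_N\leqslant1,\qquad p\geqslant0,\qquad p(1-\rho)=0.
\end{array}\right.
\end{equation}
Laborde \cite{L} proved the existence of solutions for $\eps>0$ and gradient drifts. He also treated soft congestion, where the second line is replaced by $p=\frac m{m-1}\rho^{m-1}$. His gradient estimates on the individual densities degenerate with $\eps$. As $\eps\to0$, both factors of $\rho_i\nabla p$ may oscillate, and it is not clear that the limit solves the system with $\eps=0$.

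Kim and M\'esz\'aros \cite{KM} met the same obstacle for the JKO scheme. They overcame it for ordered data in dimension one, and in higher dimension under the assumption that the individual densities converge almost everywhere. Otto \cite{O} had earlier treated a fully congested one-dimensional case. For soft congestion and two species, the one-dimensional problem has since been studied in \cite{MP,Sk,P}, and weak solutions are known not to be unique \cite{CJSY,EP}. Very recently, Makida and Murakawa \cite{MM} passed to the limit $\eps\to0$ in every dimension, for two species, soft congestion, and bounded drifts with integrable divergence. Their proof uses a gradient bound on the total density, which is lost under the hard constraint. It also uses the fact that the composition of a binary mixture is a single number.

In this paper, we determine when the limit is valid in the congested zone $\{\rho=1\}$, for bounded drifts with integrable divergence. It is always valid for two populations (Theorem \ref{thmA}). It can fail for three (Theorem \ref{thmB}), even with a fixed datum and fixed divergence-free drifts. In that case a friction between the populations survives the limit, although no such term appears in \eqref{sys}.

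Let us describe the mechanism. In dimension one, two fully congested populations with constant drifts obey Burgers' equation. This equation has stationary square waves of arbitrarily small period, whose averages carry the wrong flux. Diffusion excludes them, because every other jump would have to create entropy. Now split one population into two groups, whose drifts differ only in thin layers around the jumps. At an admissible jump, the entropy that would be dissipated can be stored by sorting the two groups into lanes. The lanes travel to the next jump, where they are merged again and pay for it. We show that this cycle can be carried out exactly, with Lipschitz densities and bounded divergence-free drifts.

Section \ref{s2} contains the assumptions and the main results, and Section \ref{s3} treats two populations. In Section \ref{s4} we build oscillating solutions for three populations. In Section \ref{s5} we show that a single Cauchy problem selects them along a sequence $\eps\to0$.

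\section{Preliminaries and main results}\label{s2}

The domain $\Omega$ is either the torus $\T^n=\R^n/\mathbb Z^n$ or a bounded connected Lipschitz open subset of $\R^n$, and $Q=(0,T)\times\Omega$.

\subsection{H-measures}

We recall the tool introduced by Tartar \cite{T} and G\'erard \cite{G}. Let $u^j\rightharpoonup u$ and $z^j\rightharpoonup z$ in $L^2(Q)$. Along a subsequence, there is a complex measure $\mu[u,z]$ on $Q\times\Sp^n$ such that
\[
\int\psi(D)\big(\phi_1(u^j-u)\big)\,\overline{\phi_2(z^j-z)}\longrightarrow\int\phi_1\overline{\phi_2}\,\psi\,d\mu[u,z]
\]
for all $\phi_1,\phi_2\in C_c(Q)$ and $\psi\in C(\Sp^n)$. Here $\psi(D)$ is the $0$-homogeneous Fourier multiplier in $(t,x)$, and points of $\Sp^n$ are written $(\tau,\xi)$. The map $\mu$ is sesquilinear and $\mu[u,u]\geqslant0$, so the Cauchy--Schwarz inequality holds. The marginal of $\mu[u,z]$ on $Q$ is the weak limit of $(u^j-u)\overline{(z^j-z)}$. For real sequences, the antipodal map of $\Sp^n$ conjugates $\mu[u,z]$. We use two more rules.
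\begin{itemize}
\item[(H1)] If $u^j$ is bounded in $L^\infty$ and $c\in L^2(Q)$, then $\mu[cu,z]=c\,\mu[u,z]$.
\item[(H2)] Let $(u^j,J^j)$ be bounded in $L^2$ and $z^j$ be bounded in $L^\infty$. If $\partial_tu^j+\dive J^j$ is the sum of a sequence bounded in $L^1_{loc}$ and a sequence tending to $0$ in $H^{-1}_{loc}$, then $\tau\,\mu[u,z]+\xi\cdot\mu[J,z]=0$.
\end{itemize}
Rule (H1) follows by approximating $c$ with continuous functions. For (H2), take $\psi,\phi_1,\phi_2$ smooth and test with $\phi_1(1-\Delta_{t,x})^{-1/2}\psi(D)(\phi_2(z^j-z))$. This function tends to $0$ weakly in every $W^{1,s}$, $s<\infty$, hence uniformly.

\subsection{Assumptions and main results}

We always assume that
\begin{equation}\label{hyp}
v_i\in L^\infty(Q;\R^n),\qquad \dive v_i\in L^1(Q).
\end{equation}
The initial densities are nonnegative with sum at most $1$, and $M\leqslant|\Omega|$ denotes their total mass.

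\begin{de}[Weak solution]
Let $\eps\geqslant0$. A weak solution to \eqref{sys} consists of densities $\rho_i\geqslant0$ and a pressure $p\in L^2(0,T;H^1(\Omega))$ which satisfy the second line of \eqref{sys} a.e., such that $\eps\rho_i\in L^2(0,T;H^1(\Omega))$ and
\[
\int_Q\rho_i\partial_t\phi+\big(\rho_i(v_i-\nabla p)-\eps\nabla\rho_i\big)\cdot\nabla\phi=-\int_\Omega\rho_{i,0}\,\phi(0,\cdot)
\]
for all $\phi\in C^\infty_c([0,T)\times\overline\Omega)$. If $M=|\Omega|$, the crowd is called fully congested. Then $\rho\equiv1$ and $p$ is defined up to a function of time, so we replace $p\geqslant0$ by $\int_\Omega p=0$.
\end{de}

Our results are the following.

\begin{thm}\label{thmA}
Let $N=2$, $n\geqslant1$ and $\eps_j\searrow0$. Let $(\rho_1^j,\rho_2^j,p^j)$ be weak solutions with $\eps=\eps_j$, whose initial data have total mass $M$ and converge weakly. Along a subsequence, $\rho_i^j\rightharpoonup\rho_i$ and $p^j\to p$ in $L^2(Q)$, and $\nabla p^j\to\nabla p$ strongly in $L^1(\{\rho=1\})$. The limit satisfies the second line of \eqref{sys} and, in the weak sense above,
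\begin{equation}\label{fric}
\partial_t\rho_1+\dive\big(\rho_1(v_1-\nabla p)-f\big)=0,\qquad
\partial_t\rho_2+\dive\big(\rho_2(v_2-\nabla p)+f\big)=0,
\end{equation}
where $f\in L^2(Q;\R^n)$ vanishes a.e. outside $\{\rho_1>0,\ \rho_2>0,\ \rho<1\}$.

If the total density converges in measure, then $f=0$ and the limit is a weak solution with $\eps=0$. This is the case if the crowd is fully congested, or if $\rho$ takes only the values $0$ and $1$.
\end{thm}

\begin{thm}\label{thmB}
Let $N=3$ and $\Omega=\T^2$. There exist $T>1$, bounded divergence-free drifts $v_1,v_2,v_3$, a positive, piecewise constant, fully congested initial datum, and a sequence $\eps_k\to0$ with the following property. The weak solutions with $\eps=\eps_k$ converge weakly on $(T-1,T)\times\T^2$, and there is no pressure for which their limit solves \eqref{sys} there with $\eps=0$.

The three drifts coincide for $t<T-1$. For $t>T-1$, they equal constants $\bar v_1=\bar v_2\neq\bar v_3$ outside a subset of $\T^2$ whose measure can be taken arbitrarily small.
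\end{thm}

\begin{rem}[Scope of the results]\ 
\begin{itemize}
\item Solutions with $\eps>0$ exist in Theorem \ref{thmB}. Given $\sigma_i\geqslant0$ with sum $1$, solve $\Delta p=\dive\sum_i\sigma_iv_i$ and $\partial_t\rho_i-\eps\Delta\rho_i=-\dive(\sigma_i(v_i-\nabla p))$. Then $\sum_i\rho_i=1$, and $\sigma\mapsto(\rho_i^+/\sum_l\rho_l^+)_i$ is continuous and compact in $L^2(Q)$. At a Schauder fixed point, testing with $\rho_i^-$ gives $\rho_i\geqslant0$. The theorem applies to any choice of solutions.
\item Theorem \ref{thmB} extends to all $n\geqslant2$ and $N\geqslant3$, by adding idle variables and splitting one population.
\item We do not prove that $f=0$ where two populations coexist below the threshold. Jams of vanishing size might persist there.
\item The drifts in Theorem \ref{thmB} are discontinuous, depend on time and are not gradients. We do not settle the case of three populations with smooth drifts. For soft congestion we only obtain the loss of compactness stated in Corollary \ref{soft}.
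\end{itemize}
\end{rem}

\section{Two populations}\label{s3}

In this section we prove Theorem \ref{thmA}. We write
\[
F^j=\rho_1^jv_1+\rho_2^jv_2,\qquad w=v_1-v_2,
\]
and we extract subsequences without relabelling.

\subsection{Estimates and convergences}

We call $q\in L^2(0,T;H^1(\Omega))$ \emph{admissible} for $\rho$ if $q\geqslant0$ and $q(1-\rho)=0$. In the fully congested case every $q$ is called admissible. The next lemma is classical in crowd motion, see \cite{MRS,MS}.

\begin{lem}\label{orth}
Let $0\leqslant\rho\leqslant1$ solve $\partial_t\rho+\dive J=0$ with $J\in L^2(Q)$ and no flux on the boundary. Then $\int_QJ\cdot\nabla q=0$ for every admissible $q$.
\end{lem}

\begin{proof}
This is clear if $\rho\equiv1$. Otherwise we may assume that $q$ vanishes near $t=0$ and $t=T$. For small $h$ of either sign,
\[
\int_Q\Big(\int_t^{t+h}J\Big)\cdot\nabla q(t)=\int_Q\big(\rho(t+h)-\rho(t)\big)q(t)\leqslant0.
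\]
Divide by $h$ and let $h\to0^\pm$.
\end{proof}

We have $\rho^j\nabla p^j=\nabla p^j$ a.e., and $\nabla\rho^j\cdot\nabla q=0$ a.e. for admissible $q$. Therefore
\begin{equation}\label{orthj}
\int_Q(F^j-\nabla p^j)\cdot\nabla q=0\qquad\text{for all $q$ admissible for $\rho^j$.}
\end{equation}
The choice $q=\phi(t)p^j$ bounds $\nabla p^j$ in $L^\infty(0,T;L^2)$. If $M<|\Omega|$, admissible functions vanish at each time on a set of measure at least $|\Omega|-M$, so they satisfy a uniform Poincar\'e inequality. In both cases, $p^j$ is bounded in $L^\infty(0,T;H^1)$.

Testing the $i$-th equation with $\rho^j_i$ bounds $\eps_j\nabla\rho_i^j$ in $L^2(Q)$, hence $\partial_t\rho_i^j$ in $L^2(0,T;(H^1)')$. So we may assume that $\rho_i^j\to\rho_i$ in $C([0,T];(H^1)')$ and $p^j\rightharpoonup p$ in $L^2(0,T;H^1)$. This gives the second line of \eqref{sys} in the limit. Set
\[
G^j=\nabla p^j-\nabla p,
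\]
and let $f$ be the weak limit of $\rho_1^jG^j$ in $L^2(Q)$. Since $\rho^j\nabla p^j=\nabla p^j$ and $\rho\nabla p=\nabla p$, we have $\rho_2^jG^j\rightharpoonup-f$. This proves \eqref{fric}. Adding the two equations and using Lemma \ref{orth}, we get, with $F=\rho_1v_1+\rho_2v_2$,
\begin{equation}\label{orthl}
\int_Q(F-\nabla p)\cdot\nabla q=0\qquad\text{for all $q$ admissible for $\rho$.}
\end{equation}

There is no estimate on $\partial_tp^j$. We rule out oscillations in time by a truncation argument in the spirit of \cite{BM}.

\begin{prop}\label{strongp}
We have $p^j\to p$ in $L^2(Q)$, and $|G^j|^2\to w\cdot f$ in the sense of distributions.
\end{prop}

\begin{proof}
For a.e. $t$, let $\psi^j(t)\in H^1(\Omega)$ be the function of zero mean such that
\[
\int_\Omega\nabla\psi^j\cdot\nabla q=\int_\Omega(F^j-F)\cdot\nabla q\qquad\text{for all }q\in H^1(\Omega).
\]
Since $F^j(t)\rightharpoonup F(t)$ boundedly, $\psi^j\to0$ in $L^2(Q)$. If $M=|\Omega|$, then $p^j-p=\psi^j$.

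Assume that $M<|\Omega|$. Fix $\lambda>0$ and let $\psi^j_\lambda$ be the truncation of $\psi^j$ at the levels $\pm\lambda$. Testing with $\psi^j-\psi^j_\lambda$ gives
\[
\|\nabla(\psi^j-\psi^j_\lambda)\|_{L^2(Q)}\leqslant C\,|\{|\psi^j|>\lambda\}|^{1/2}\to0.
\]
The function $q^j=(p^j-p-\psi^j_\lambda-\lambda)^+$ satisfies $0\leqslant q^j\leqslant p^j$. So it is admissible for $\rho^j$, and any weak limit $q$ is admissible for $\rho$. By \eqref{orthj} and \eqref{orthl},
\[
\int_Q|\nabla q^j|^2=\int_Q\nabla(p^j-p-\psi^j)\cdot\nabla q^j+o(1)=\int_Q(F-\nabla p)\cdot\nabla q^j+o(1)\longrightarrow0.
\]
Hence $(p^j-p-2\lambda)^+\leqslant q^j\to0$ in $L^2(Q)$ for every $\lambda$. As $p^j\rightharpoonup p$, we obtain convergence in $L^1(Q)$, and then in $L^2(Q)$ by the bound in $L^\infty(0,T;H^1)$.

Now let $0\leqslant\phi\in C_c^\infty(Q)$. Taking $q=\phi p^j$ in \eqref{orthj} and $q=\phi p$ in \eqref{orthl}, we find
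\[
\int_Q\phi\,(F^j-\nabla p^j)\cdot\nabla p^j\longrightarrow\int_Q\phi\,(F-\nabla p)\cdot\nabla p.
\]
Finally, $F^j\cdot\nabla p^j=(v_2+\rho_1^jw)\cdot\nabla p^j$ converges weakly to $F\cdot\nabla p+w\cdot f$, and the second claim follows.
\end{proof}

\subsection{Entropies compatible with the constraint}

Put $a^j=\rho_1^j$ and $b^j=1-\rho_2^j$, so that $b^j-a^j=1-\rho^j$. For a smooth $h:[0,1]\to\mathbb C$, define
\[
B_h(s)=sh(s)-2\int_0^sh,\qquad A_h=h-B_h.
\]
These functions satisfy
\begin{equation}\label{AB}
A_h''=(1-s)h'',\qquad B_h''=sh'',\qquad sA_h'+(s-1)B_h'=h.
\end{equation}

\begin{prop}\label{entr}
The sequence
\[
\partial_t\big(A_h(a^j)+B_h(b^j)\big)+\dive\big(A_h(a^j)v_1+B_h(b^j)v_2-h(a^j)\nabla p^j\big)
\]
is the sum of a sequence bounded in $L^1_{loc}(Q)$ and a sequence tending to $0$ in $H^{-1}_{loc}(Q)$.
\end{prop}

\begin{proof}
We omit $j$. The chain rule applies because $\rho_i\in L^2(H^1)$ and $\partial_t\rho_i\in L^2((H^1)')$. Test the $i$-th equation with $\phi\log(\rho_i+\lambda)$, where $0\leqslant\phi\in C_c^\infty(Q)$, sum over $i$ and let $\lambda\to0$. Terms containing a derivative of $\phi$ are bounded. The pressure contributes $\int\phi\nabla\rho\cdot\nabla p=0$. The drifts contribute $\sum_i\int\phi\, v_i\cdot\nabla\rho_i$, which is bounded by \eqref{hyp} after an integration by parts. Since $\rho_i\leqslant1$, we conclude that $\eps|\nabla\rho_i|^2$ is bounded in $L^1_{loc}(Q)$.

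Next, multiply the equations
\[
\partial_ta+\dive\big(a(v_1-\nabla p)\big)=\eps\Delta a,\qquad
\partial_tb+\dive\big((b-1)(v_2-\nabla p)\big)=\eps\Delta b
\]
by $A_h'(a)$ and $B_h'(b)$, and add them. The pressure terms are
\[
-\dive\Big(\big(aA_h'(a)+(b-1)B_h'(b)\big)\nabla p\Big)+\big(aA_h''(a)\nabla a+(b-1)B_h''(b)\nabla b\big)\cdot\nabla p.
\]
Almost everywhere on $\{\nabla p\neq0\}$ we have $a=b$ and $\nabla a=\nabla b$. By \eqref{AB}, these terms reduce to $-\dive(h(a)\nabla p)$. The expression in the statement is therefore $\eps\Delta(A_h(a)+B_h(b))$, which tends to $0$ in $H^{-1}_{loc}$, plus a function bounded by $C_h\sum_i(|\dive v_i|+\eps|\nabla\rho_i|^2)$.
\end{proof}

\subsection{The pressure gradient in the congested zone}

The use of the functions $e^{iks}$ and of a differential inequality in $k$ in the next proof is due to Makida and Murakawa \cite{MM}. Propositions \ref{strongp} and \ref{entr} allow us to apply their idea on an arbitrary measurable subset of the congested zone.

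\begin{prop}\label{nof}
We have $w\cdot f=0$ a.e. on $\{\rho=1\}$.
\end{prop}

\begin{proof}
Let $Z\subset\{\rho=1\}$ be compact, and set $\Gamma=(\int_Zw\cdot f)^{1/2}$. By density of polynomials, we may assume that all H-measures between the sequences $h(a^j)$, $h(b^j)$ and $h(a^j)G^j$, $h\in C([0,1])$, exist. Since $0\leqslant b^j-a^j\rightharpoonup1-\rho$, we may replace $b^j$ by $a^j$ in these measures on $Z\times\Sp^n$. By Proposition \ref{strongp},
\begin{equation}\label{hG}
\operatorname{tr}\mu[h(a)G,h(a)G](Z\times\Sp^n)\leqslant\|h\|_\infty^2\,\Gamma^2.
\end{equation}
Proposition \ref{entr} and rules (H1), (H2) give, on $Z\times\Sp^n$,
\begin{equation}\label{loc}
\big(\tau+(v_1-\nabla p)\cdot\xi\big)\,\mu[h(a),h(a)]=(w\cdot\xi)\,\mu[B_h(a),h(a)]+\xi\cdot\mu[h(a)G,h(a)].
\end{equation}
In particular, $\mu[h(a),h(a)]$ gives no mass to $\{\xi=0\}$ there. With $\omega=\xi/|\xi|$, define
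\[
\langle h,\tilde h\rangle=\int_{Z\times\Sp^n}(w\cdot\omega)^2\,d\mu[h(a),\tilde h(a)].
\]
This is a bounded nonnegative Hermitian form on $C([0,1])$. It vanishes on constants and is real on real functions. Let $\gamma=\langle\mathrm{id},\mathrm{id}\rangle^{1/2}$.

The marginal of $\mu[G,a]$ on $Q$ is $f$. Since $G^j$ is curl free, (H2) shows that $\mu[G,a]$ is parallel to $\omega$ on $Z\times\Sp^n$. Hence
\[
\Gamma^2=\int_{Z\times\Sp^n}(w\cdot\omega)\,\omega\cdot d\mu[G,a]\leqslant\gamma\,\Gamma.
\]
Thus $\Gamma\leqslant\gamma$, and it suffices to prove that $\gamma=0$.

Multiply \eqref{loc} by $(w\cdot\xi)/|\xi|^2$ and take imaginary parts. The left-hand side disappears. After integration, \eqref{hG} gives
\[
|\operatorname{Im}\langle B_h,h\rangle|\leqslant\gamma\,\|h\|_\infty\langle h,h\rangle^{1/2}.
\]
Take $h_k(s)=e^{iks}$, $k>0$, and set $Y(k)=\langle h_k,h_k\rangle$. Since $B_{h_k}=-i\partial_kh_k+\frac{2i}k(h_k-1)$, we obtain
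\[
\Big|\frac{Y'}2-\frac{2Y}k\Big|\leqslant\gamma\sqrt Y,\qquad Y(k)=\gamma^2k^2+O(k^4)\quad\text{as }k\to0.
\]
Suppose that $\gamma>0$, and let $y=\sqrt Y=\gamma k+O(k^3)$. As long as $y>0$,
\[
\Big(\frac{y-\gamma k}{k^2}\Big)'=\frac1{k^2}\Big(y'-\frac{2y}k+\gamma\Big)\geqslant0.
\]
The differentiated quantity tends to $0$ as $k\to0$. So $y(k)\geqslant\gamma k$ for all $k>0$, which contradicts the boundedness of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{strongp}, every weak $L^2$ limit of $|G^j|$ is at most $(w\cdot f)^{1/2}$. By Proposition \ref{nof}, $G^j\to0$ in $L^1(\{\rho=1\})$, and so $f=0$ on this set. On $\{\rho_i=0\}$, the sequence $\rho_i^j$ tends to $0$ strongly, and again $f=0$. Finally, suppose that $\rho^j\to\rho$ in measure. Then the measure of $\{\rho<1\}\cap\{G^j\neq0\}$ tends to $0$, so $f=0$ on $\{\rho<1\}$ as well.
\end{proof}

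\section{Oscillating solutions for three populations}\label{s4}

From now on, points of the plane are written $(x,y)$, $e_1=(1,0)$ and $\nabla^\perp=(\partial_y,-\partial_x)$.

\subsection{A front without dissipation}

We first need a function with prescribed marginals. For $0<\alpha<1/3$, set $\beta=1-3\alpha$ and consider the probability densities on $[0,1]$
\[
\nu_1(t)=\frac4{(1+t)^2}-1,\qquad \nu_3(x)=\frac{\beta(\alpha+\beta)}{(\alpha+\beta-\alpha x)^2}.
\]
The mean of $\nu_1$ is $4\log2-\frac52\in(\frac14,\frac12)$. The mean of $\nu_3$ tends to $\frac12$ as $\alpha\to0$, and to $1$ as $\alpha\to\frac13$. We fix $\alpha$ once and for all so that
\begin{equation}\label{moment}
\int_0^1x\,\nu_3(x)\,dx=2\int_0^1t\,\nu_1(t)\,dt.
\end{equation}

\begin{lem}\label{marg}
Let $c_0=\nu_3(0)$. There exist $E,F\in C^2([0,1])$ such that the function
\[
\Phi(x,y)=6c_0\,y(1-y)+x\big(F(xy)+F(x-xy)+E(1-x)\big)
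\]
satisfies
\begin{equation}\label{margeq}
\int_0^1\Phi(x,y)\,dy=\nu_3(x),\qquad \int_t^1\Phi\Big(x,\frac tx\Big)\frac{dx}x=\nu_1(t).
\end{equation}
\end{lem}

\begin{proof}
Let $KF(t)=\int_0^1F((1-t)s)\,ds$. A direct computation turns \eqref{margeq} into
\begin{equation}\label{EF}
E+2KF=\frac{\nu_3(1-t)-c_0}{1-t},\qquad F+KF+KE=\frac{\nu_1(t)}{1-t}-3c_0(1-t).
\end{equation}
Both right-hand sides are smooth on $[0,1]$. We have $(KF)''(t)=\int_0^1s^2F''((1-t)s)\,ds$. After two differentiations, \eqref{EF} thus becomes a system for $(E'',F'')\in C([0,1])^2$ whose operator is within $2/3$ of the identity in the maximum norm. We solve it and obtain $E,F$ satisfying \eqref{EF} up to affine functions.

Adding an affine function to $E$, we make the first equation exact. Since $K$ preserves affine functions, the second integral in \eqref{margeq} then equals $\nu_1(t)+(1-t)l(t)$ with $l$ affine. This integral is the density of the image of $\Phi\,dx\,dy$ under $(x,y)\mapsto xy$. Its mass is $\int\Phi=\int\nu_3=1$. As $\Phi(x,1-y)=\Phi(x,y)$, its first moment is
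\[
\int xy\,\Phi=\frac12\int x\,\Phi=\frac12\int x\,\nu_3=\int t\,\nu_1,
\]
by \eqref{moment}. So $(1-t)l$ is orthogonal to all affine functions, in particular to $l$. Hence $l=0$.
\end{proof}

Define three compositions and three speeds by
\begin{gather*}
P_1=(2\alpha,\alpha,\beta),\qquad P_2=(\alpha,2\alpha,\beta),\qquad P_3=(\alpha,\alpha,\alpha+\beta),\\
u_1=u_2=3\alpha,\qquad u_3=-\beta.
\end{gather*}
Let $\mathcal T$ be the triangle with vertices $P_1,P_2,P_3$. Its points have positive coordinates with sum $1$.

\begin{prop}\label{front}
On the cylinder $\R\times(\R/2\mathbb Z)$ there exist a Lipschitz map $r$ with values in $\mathcal T$, bounded vector fields $U_1,U_2,U_3$, and a bounded function $q$ supported in $\{0\leqslant x\leqslant1\}$, such that
\begin{equation}\label{steady}
\dive(r_iU_i)=0,\qquad\dive U_i=q,\qquad i=1,2,3.
\end{equation}
Moreover:
\begin{itemize}
\item for $x\leqslant-1$, $r=P_3$ and $U_i=u_ie_1$;
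\item for $x\geqslant3$, $r$ depends only on $y$ and $U_i=(u_i-\alpha)e_1$;
\item $r_3=\alpha+\beta-\alpha[x]$, where $[x]:=\min(\max(x,0),1)$;
\item $r_2(x,1-y)=r_1(x,y)$ and $q(x,1-y)=q(x,y)$.
\end{itemize}
\end{prop}

\begin{proof}
We look for $U_i=\nabla^\perp\psi_i/r_i$ with $\psi_i$ Lipschitz. Then \eqref{steady} means that the Jacobian $\nabla^\perp\psi_i\cdot\nabla(1/r_i)$ does not depend on $i$. This property is preserved if all the functions are composed with the same piecewise smooth Lipschitz map. It is also preserved if $\psi_i$ is modified in a region where $r_i$ is constant.

\emph{Step 1: the unit square.} On $[0,1]^2$, let $r=xyP_1+x(1-y)P_2+(1-x)P_3$, that is,
\[
r_1=\alpha(1+xy),\qquad r_2=\alpha(1+x-xy),\qquad r_3=\alpha+\beta-\alpha x.
\]
Set $J_1=J_2=3\alpha^2$, $J_3=-\beta(\alpha+\beta)$, and
\begin{gather*}
\psi_1=J_1-r_1^2\int_{xy}^x\Phi\Big(s,\frac{xy}s\Big)\frac{ds}s,\qquad
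\psi_2(x,y)=J_1-\psi_1(x,1-y),\\
\psi_3=-r_3^2\int_0^y\Phi(x,s)\,ds.
\end{gather*}
The integral in $\psi_1$ equals
\[
3c_0(1-y)^2+\int_{xy}^x\big(F(xy)+F(s-xy)+E(1-s)\big)\,ds,
\]
so the three functions are $C^1$ on the closed square. The operator $y\partial_y-x\partial_x$ annihilates functions of $xy$. Therefore
\[
\nabla^\perp\psi_1\cdot\nabla r_1=\alpha(y\partial_y-x\partial_x)\psi_1=\alpha r_1^2\Phi,\qquad
\nabla^\perp\psi_3\cdot\nabla r_3=-\alpha\partial_y\psi_3=\alpha r_3^2\Phi.
\]
The same identity holds for $i=2$ by symmetry. So the three Jacobians equal $-\alpha\Phi$. By \eqref{margeq},
\begin{equation}\label{bv}
\psi_3(x,0)=0,\quad\psi_3(x,1)=J_3,\quad\psi_1(x,1)=J_1,\quad\psi_1(1,y)=\alpha^2\big((1+y)^2-1\big).
\end{equation}
In particular, $\partial_y\psi_i=2\alpha r_i$ on $\{x=1\}$ for $i=1,2$.

\emph{Step 2: a strip.} Extend everything to $\R\times[-1,2]$ by composing with $(x,y)\mapsto([x],[y])$. For $y\leqslant0$, where $r_1$ is constant, multiply $\psi_1$ by $1+y$. Modify $\psi_2$ so that the relation $\psi_2(x,y)=J_1-\psi_1(x,1-y)$ is kept. Now $\psi_i=0$ on $\{y=-1\}$ and $\psi_i=J_i$ on $\{y=2\}$. By \eqref{bv}, when $x\geqslant1$ we even have $\psi_i=0$ for all $y\leqslant0$, and $\psi_i=J_i$ for all $y\geqslant1$. Compose with the map
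\[
(x,y)\longmapsto\Big(x,\ \tfrac12+\big(3-2[x-1]\big)\big(y-\tfrac12\big)\Big),\qquad0\leqslant y\leqslant1,
\]
which is the identity for $x\geqslant2$. We obtain functions on $\R\times[0,1]$ with $\psi_i(x,0)=0$ and $\psi_i(x,1)=J_i$.

\emph{Step 3: the two ends.} For $x\leqslant0$ we have $r=P_3$. We replace $\psi_i$ by $J_iy$ for $x\leqslant-1$, and interpolate linearly in $x$ on $[-1,0]$. For $x\geqslant1$ we have $r_3=\beta$. We replace $\psi_3$ by $J_3y$ for $x\geqslant3$, and interpolate on $[2,3]$. The velocities at both ends are then the stated ones. Finally, we extend $r$ evenly and $\psi_i$ oddly across $y=0$. We then continue $r$ periodically, and $\psi_i$ by $\psi_i(x,y+2)=\psi_i(x,y)+2J_i$. Each step preserves the symmetry $y\mapsto1-y$.
\end{proof}

Composing $r$ and the $\psi_i$ with $x\mapsto-x$ gives the \emph{mirror front}, which joins the same two states in the opposite order.

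\subsection{Trains of fronts}

Let $1/\delta$ be an integer. The grid of side $\delta$ divides $\T^2$ into $\delta$-columns and $\delta$-squares. A \emph{$\delta$-profile} is a function $\varphi(x)$ of mean $1/3$, constant on each $\delta$-column, with rational values in $\{0\}\cup[\frac13,\frac23]$. We write
\[
P(\varphi)=\tfrac\varphi2P_1+\tfrac\varphi2P_2+(1-\varphi)P_3,\qquad\bar v_i=\big(u_i-\tfrac\alpha3\big)e_1.
\]
In this subsection, $C$ denotes constants which depend only on the front.

\begin{prop}\label{train}
Let $\varphi$ be a $\delta$-profile and $\eta>0$. There exist a Lipschitz map $r:\T^2\to\mathcal T$, a function $\pi$ with $\Delta\pi\in L^\infty$, a speed $|c|\leqslant\eta$, a finite union of intervals $I\subset\{\varphi>0\}$ with $|I|\leqslant\eta$, and fields $z_i$ on $[0,1]\times\T^2$ such that:
\begin{enumerate}
\item $\dive z_i=0$, $|z_i|\leqslant C$, and $z_i=0$ for $x\notin I$;
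\item $(r,\pi)(x-ct,y)$ solves \eqref{sys} for $0\leqslant t\leqslant1$, with $\eps=0$ and drifts $\bar v_i+z_i$;
\item for $0\leqslant t\leqslant1$, $r(x-ct,y)=P_3$ on $\{\varphi=0\}$ and near the sides of the $\delta$-columns;
\item the average of $r$ on each $\delta$-square is $P(\varphi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell>0$ be small, with $\delta/(2\ell)$ an integer. In each column where $\varphi>0$, take points $x^-<x^+$, symmetric about the centre, with $x^+-x^-=\varphi\delta+\ell$. Place the front at $x^-$ and the mirror front at $x^+$, both in the variables $((x-x^\pm)/\ell,y/\ell)$. They fit together into a solution $(r^0,U^0,q)$ of \eqref{steady} on $\T^2$. Here $q$ is supported in vertical strips of width $\ell$, at distance at least $\delta/4$ from one another.

Solve $-\Delta\pi=q$ and write $\pi=\pi_0(x)+\tilde\pi$, where $\tilde\pi$ has zero mean in $y$. For a single unscaled front on the cylinder, the corresponding function has gradient bounded by $Ce^{-|x|}$. Summing over the fronts gives $|\nabla\tilde\pi|\leqslant C$. We also have $|\pi_0'|\leqslant C$, because $\pi_0'+\int U_i^0\cdot e_1\,dy$ is constant.

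The field $U_i^0+\nabla\pi$ is divergence free, but it is not constant between the fronts, because of $\tilde\pi$. We correct this by bending the lanes. In each band between two strips, $\tilde\pi$ is harmonic with zero mean in $y$. So $\nabla\tilde\pi=-\nabla^\perp\chi$ there, where $\chi$ has zero mean in $y$ and $|\chi|\leqslant C\ell$. Let $\zeta(x)$ be a cutoff with $|\zeta'|\leqslant C/\ell$, equal to $0$ within distance $3\ell$ of the points $x^\pm$, and to $1$ beyond distance $4\ell$. Set
\[
U_i=U_i^0+\nabla^\perp(\zeta\chi),\qquad r(x,y)=r^0\Big(x,\ y+\frac{\zeta\chi}{2\alpha}\Big).
\]
Then \eqref{steady} still holds. Indeed, on a component of $\{\zeta\neq0\}$, either $r$ is constant, or $r_3$ is constant and $r_1,r_2$ are functions of $2\alpha y+\zeta\chi$, which is the stream function of $U_1=U_2$.

The fields $U_i+\nabla\pi$ are divergence free and bounded by $C$. Where $\zeta=1$ they equal $U_i^0+\pi_0'e_1$, which is horizontal and independent of $y$. Its value is therefore the flux through any vertical circle, namely
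\[
\int_{\T^2}U_i^0\cdot e_1=u_i-\frac\alpha3-c,\qquad|c|\leqslant\frac{C\ell}\delta.
\]
The number $c$ does not depend on $i$, because $U_i^0-u_ie_1$ does not depend on $i$ where $\zeta=1$. Define
\[
z_i(t,x,y)=(U_i+\nabla\pi)(x-ct,y)+ce_1-\bar v_i.
\]
This field vanishes at distance larger than $4\ell+|c|$ from the points $x^\pm$. Items 1, 2 and 3 follow for small $\ell$.

The average of $r_3=r_3^0$ on a $\delta$-square is $\alpha+\beta-\alpha\varphi$, by the choice of $x^\pm$. Under $y\mapsto\ell-y$, the function $\tilde\pi$ is even and $\chi$ is odd, so this reflection exchanges $r_1$ and $r_2$. Both are $2\ell$-periodic in $y$, so they have the same averages. This proves item 4.
\end{proof}

These solutions already show that the compactness of the pressure gradient is lost for three species under soft congestion, if the drifts are allowed to vary.

\begin{cor}\label{soft}
Let $m>1$. There is a sequence of Lipschitz densities on $\T^2$, uniformly bounded and uniformly positive, which solve
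\[
\dive\big(\rho_i(v_i-\nabla p)\big)=0,\quad i=1,2,3,\qquad p=\tfrac m{m-1}\rho^{m-1},
\]
and for which $\nabla p$ tends to $0$ weakly but not strongly in $L^2$. The drifts are uniformly bounded, converge to constants in $L^2$, and have divergences bounded in $L^1$.
\end{cor}

\begin{proof}
In the previous proof take $\varphi\equiv1/3$, $\delta\to0$ and $\ell/\delta\to0$. By periodicity we may assume that $|\pi|\leqslant C\delta$, and we have $\|q\|_{L^1}\leqslant C/\delta$. Define $\rho$ by $p=\frac m{m-1}+\pi$, and set $\rho_i=\rho\,r_i$ and $v_i=U_i/\rho+\nabla\pi$. The equations hold, $v_i\to\bar v_i$, and
\[
\dive v_i=(1/\rho-1)q+U_i\cdot\nabla(1/\rho)
\]
is bounded in $L^1$. Finally, $\pi_0'=-\frac\alpha3-c$ on a set whose measure tends to $2/3$.
\end{proof}

\section{Failure of the limit for three populations}\label{s5}

We now arrange that, for one datum and one triple of drifts, the solution with diffusion $\eps_k$ follows a train of fronts at a scale $\delta_k\to0$. In this section $\varrho=(\rho_1,\rho_2,\rho_3)$, and $\|\cdot\|$ is the norm of $L^2(\T^2)$.

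\subsection{Stability}

The following estimate is an instance of the relative entropy method \cite{D}.

\begin{lem}\label{stab}
Let $(r,\pi)$ solve \eqref{sys} on $[0,1]\times\T^2$ with $\eps=0$ and bounded divergence-free drifts $\tilde v_i$. Assume that $r$ is Lipschitz with values in $\mathcal T$, and that $\Delta\pi\in L^\infty$. For all $\eta,\Lambda>0$ there is $\theta>0$ with the following property. If $\varrho$ is a fully congested weak solution with divergence-free drifts $|v_i|\leqslant\Lambda$, and
\[
0<\eps\leqslant\theta,\qquad\|\varrho(0)-r(0)\|\leqslant\theta,\qquad\|v-\tilde v\|_{L^2((0,1)\times\T^2)}\leqslant\theta,
\]
then $\|\varrho(t)-r(t)\|\leqslant\eta$ for all $t\in[0,1]$.
\end{lem}

\begin{proof}
The quantity $\mathcal H=\sum_i\int\rho_i\log(\rho_i/r_i)$ is comparable to $\|\varrho-r\|^2$, since $r$ is bounded below. As $\dive v_i=0$ and $\sum_i\nabla\rho_i=0$,
\[
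\frac d{dt}\sum_i\int\rho_i\log\rho_i\leqslant-\eps\sum_i\|\nabla\rho_i\|^2.
\]
We test the $i$-th equation with $\log r_i$, and use
\[
\partial_t\log r_i+(\tilde v_i-\nabla\pi)\cdot\nabla\log r_i=\Delta\pi,\qquad\sum_i\int\rho_i\Delta\pi=0,\qquad\sum_i\nabla r_i=0.
\]
This gives
\[
\mathcal H'\leqslant\sum_i\int\Big(\eps\nabla\rho_i-\rho_i(v_i-\tilde v_i)+(\rho_i-r_i)\nabla(p-\pi)\Big)\cdot\nabla\log r_i-\eps\sum_i\|\nabla\rho_i\|^2.
\]
Since $\Delta(p-\pi)=\dive\sum_i(\rho_iv_i-r_i\tilde v_i)$, we have $\|\nabla(p-\pi)\|\leqslant C(\|\varrho-r\|+\|v-\tilde v\|)$. Hence $\mathcal H'\leqslant C(\mathcal H+\eps+\|v-\tilde v\|)$, with $C$ depending on $r$ and $\Lambda$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Stirring by a common drift}

If the three populations share a divergence-free drift $b$, the pressure vanishes and
\begin{equation}\label{lin}
\partial_t\varrho+b\cdot\nabla\varrho=\eps\Delta\varrho.
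\end{equation}
This evolution is a contraction in $L^2$. We use it to prepare a state that depends on $\eps$. Letting the diffusion select a stage of a multiscale flow is an idea from the theory of passive scalars, see \cite{CCS,HT}. Realizing permutations of cells by incompressible flows goes back to Shnirelman \cite{Sh}, and the rotating cells below are those of Depauw \cite{De}.

A \emph{mosaic} is a map $\T^2\to\{P_1,P_2,P_3\}$ which is constant on the squares of some grid. A \emph{stirring} is a field $b=\nabla^\perp H$ with $|b|\leqslant1$, of bounded variation in space, and constant in time on each of finitely many intervals. Its \emph{size} is $\|H\|_\infty$. We use two facts.
\begin{itemize}
\item[(S1)] For a fixed stirring and a fixed bounded datum, the solution of \eqref{lin} converges in $L^2$ at each time, as $\eps\to0$, to the transported datum. Indeed, bounded solutions of the transport equation with a bounded divergence-free $BV$ field are unique \cite{A}, which identifies the weak limit. The transport preserves the $L^2$ norm and \eqref{lin} does not increase it, so the convergence is strong.
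\item[(S2)] Let $b=\nabla^\perp H$ be bounded. Let $\varrho$ solve \eqref{lin} and let $\varrho'$ solve the heat equation, with the same $\eps$ and the same datum of norm at most $1$. Then $\|\varrho(t)-\varrho'(t)\|\leqslant\|H\|_\infty/\eps$. Indeed, $d=\varrho-\varrho'$ satisfies
\[
\frac12\frac{d}{dt}\|d\|^2+\eps\|\nabla d\|^2\leqslant\|H\|_\infty\|\nabla d\|\,\|\nabla\varrho'\|,\qquad\text{and}\qquad2\eps\int_0^\infty\|\nabla\varrho'\|^2\,dt\leqslant1.
\]
\end{itemize}

\begin{lem}\label{route}
Let two mosaics have the same average on each $\delta$-square. Then stirrings of duration $12\delta$ and of arbitrarily small size transport the first onto the second.
\end{lem}

\begin{proof}
Take a grid of side $h=\delta/L$, as fine as we wish, on which both mosaics are constant. The $P_i$ are affinely independent, so in each $\delta$-square the mosaics differ by a permutation of the $L^2$ cells. Every permutation of an $L\times L$ array can be performed in $3L$ rounds, each of which exchanges disjoint pairs of adjacent cells \cite{ACG}.

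On the rectangle $[-h,h]\times[-\frac h2,\frac h2]$, take
\[
H=\frac h4\Big(1-\frac{\max(x^2,4y^2)}{h^2}\Big),
\]
and extend it by $0$. Then $|\nabla H|\leqslant1$ and all orbits have period $8h$. At time $4h$ the flow is the half-turn of the rectangle, which exchanges its two cells. The total duration is $3L\cdot4h=12\delta$, and the size is $h/4$.
\end{proof}

\begin{lem}\label{smooth}
Let $r$ be given by Proposition \ref{train}, and let $\tau,\eta>0$. There exist $\kappa>0$ and a mosaic $S$, with averages $P(\varphi)$ on the $\delta$-squares, such that for every large integer $L$ some stirring of duration $\tau$ and size at most $1/L$ has the following properties.
\begin{enumerate}
\item It transports $S$ onto a mosaic with the same averages on the $\delta$-squares.
\item The solution of \eqref{lin} with $\eps=\kappa/L^2$ and datum $S$ satisfies $\|\varrho(\tau)-r\|\leqslant\eta$.
\end{enumerate}
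\end{lem}

\begin{proof}
Choose a finer grid, of side $\gamma$, and a map $\tilde r:\T^2\to\mathcal T$, equal to a constant $\tilde r_D$ on each $\gamma$-square $D$, with $\|\tilde r-r\|\leqslant\eta/2$. We require that $\tilde r$ has averages $P(\varphi)$ on the $\delta$-squares, that it equals $P_3$ on the $\gamma$-squares touching the sides of the $\delta$-columns, and that its barycentric coordinates are rational. This is possible: for small $\gamma$ the averages of $r$ meet all the requirements but the last, and rational points are dense in a polytope defined by rational constraints. Let $K$ be a common denominator.

Let $s_D$ be a $1$-periodic function with values in $\{P_1,P_2,P_3\}$, constant on the intervals $[\frac jK,\frac{j+1}K)$, with mean $\tilde r_D$. For $\sigma<\tau$ with $\gamma/\sigma$ an integer, set $S(x,y)=s_D(x/\sigma)$ on $D$. Let $g$ be the $1$-periodic function equal to $\frac1K(j-\frac{K-1}2)$ on $[\frac jK,\frac{j+1}K)$, for $0\leqslant j<K$. We take
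\[
b=g(Ly)\,e_1\quad\text{for }t<\sigma,\qquad b=0\quad\text{for }\sigma<t<\tau.
\]
Its size is at most $1/L$. The displacements are rational and smaller than $\sigma/2$, so only $P_3$ crosses the sides of the $\delta$-columns. This proves item 1.

Let $B,B'$ be independent Brownian motions, and $Z_s=Ly+\sqrt{2\kappa}\,B'_s$. The solution with $\eps=\kappa/L^2$ is
\[
\varrho(\tau,x,y)=\mathbb E\,S\Big(x+\sqrt{2\eps}\,B_\tau-\int_{\tau-\sigma}^\tau g(Z_s)\,ds,\ \ y+\sqrt{2\eps}\,B'_\tau\Big).
\]
Let $\eta'>0$. First choose $\kappa$ so large that the law of $Z_\tau$ modulo $1$ is within $\eta'$ of the uniform law in total variation. Then choose $\sigma$ so small that $g(Z_s)=g(Z_\tau)$ on $[\tau-\sigma,\tau]$ with probability at least $1-2\eta'$. Both choices are uniform in $L$ and $y$.

Let $(x,y)\in D$ be at distance more than $\sigma$ from $\partial D$. The point at which $S$ is evaluated lies in $D$ with probability tending to $1$ as $L\to\infty$. Moreover, $\int_0^1s_D(X-g(Z))\,dZ=\tilde r_D$ for every $X$. Conditioning on $B$, we obtain
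\[
|\varrho(\tau,x,y)-\tilde r_D|\leqslant C\eta'+o(1),
\]
with $C$ absolute. The remaining points have measure at most $4\sigma/\gamma$. Item 2 follows if $\eta'$ and $\sigma$ are small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

The initial datum is the mosaic equal to $P_1$ for $0\leqslant x<\frac16$, to $P_2$ for $\frac16\leqslant x<\frac13$, and to $P_3$ elsewhere. Its average is $P(\frac13)$. Let $\delta_{-1}=\delta_0=1$ and $\varphi_{-1}=\varphi_0\equiv\frac13$. Let $\Lambda=1+C$, where $C$ is the constant of Proposition \ref{train}.

\medskip\noindent\emph{Step 1: the induction.} At the beginning of stage $k\geqslant0$, we have a $\delta_k$-profile $\varphi_k$ whose averages on the $\delta_{k-1}$-columns are given by $\varphi_{k-1}$. The stirrings constructed so far transport the datum onto a mosaic with averages $P(\varphi_{k-1})$ on the $\delta_{k-1}$-squares. We make the following choices, in this order.

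\begin{enumerate}
\item Apply Proposition \ref{train} to $\varphi_k$, obtaining $r^k,\pi^k,c_k,I_k,z^k$. We take its parameter so small that
\[
|c_k|\leqslant2^{-k},\qquad|I_k|<2^{-k-2}\delta_k,\qquad\|z^k\|_{L^2((0,1)\times\T^2)}\leqslant2^{-k}\theta_l\quad\text{for all }l<k.
\]
By item 5 below, $\varphi_k=0$ on $I_l$ for $l<k$. So the sets $I_l$ are disjoint, and the travelling wave $r^k(x-c_kt,y)$ equals $P_3$ wherever some $z^l$, $l<k$, is nonzero. Since $\dive z_i^l=0$, this wave also solves the system with the drifts
\[
\tilde v_i^k=\bar v_i+\sum_{l\leqslant k}z_i^l.
\]
\item Let $\theta_k\leqslant2^{-k}$ be given by Lemma \ref{stab} for this solution and $\eta=2^{-k}$.
\item Apply Lemma \ref{smooth} to $r^k$, with $\tau=2^{-k}$ and $\eta=\theta_k/4$, obtaining $S^k$ and $\kappa_k$. By Lemma \ref{route}, append a stirring of duration $12\delta_{k-1}$ which carries the current mosaic onto $S^k$. We take its size at most $\eps_l\theta_l/4$ for all $l<k$.
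\item Append the stirring of Lemma \ref{smooth} and set $\eps_k=\kappa_k/L^2$. We take $L$ so large that:
\begin{itemize}
\item $\eps_k\leqslant\theta_k$, and $1/L\leqslant\eps_l\theta_l/4$ for all $l<k$;
\item at the end of the stirring of item 3, the solution with diffusion $\eps_k$ is within $\theta_k/4$ of $S^k$, which is possible by (S1);
\item $\|e^{t\eps_k\Delta}r^k-r^k\|\leqslant\theta_k/4$ for $0\leqslant t\leqslant38$.
\end{itemize}
\item Refine the grid to a side $\delta_{k+1}\leqslant\delta_k/2$, so small that the $\delta_{k+1}$-columns meeting $I_k$ fill at most a fraction $2^{-k-2}$ of each $\delta_k$-column. Set $\varphi_{k+1}=0$ on these columns. On the rest of each $\delta_k$-column, let $\varphi_{k+1}$ be the constant which preserves the average. Since $\prod_{k\geqslant0}(1-2^{-k-2})\geqslant\frac12$, the nonzero values stay in $[\frac13,\frac23]$. So $\varphi_{k+1}$ is a $\delta_{k+1}$-profile.
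\end{enumerate}

The total duration of the stirrings is $T_0=\sum_{k\geqslant0}(12\delta_{k-1}+2^{-k})\leqslant38$. Let $T=T_0+1$. On $(0,T_0)$, all three drifts equal the concatenation of the stirrings. On $(T_0,T)$, we set
\[
v_i(t)=\bar v_i+\sum_{k\geqslant0}z_i^k(t-T_0).
\]
These drifts are divergence free and bounded by $\Lambda$. The set $\bigcup_kI_k$ can be made as small as we wish in item 1.

\medskip\noindent\emph{Step 2: the limit.} Let $\varrho^k$ be a weak solution with diffusion $\eps_k$. At the end of stage $k$, it is within $\theta_k/2$ of $r^k$. All later stirrings have size at most $\eps_k\theta_k/4$. By (S2) and the last condition of item 4,
\[
\|\varrho^k(T_0)-r^k\|\leqslant\theta_k.
\]
On $(T_0,T)$, the drifts differ from $\tilde v^k$ by $\sum_{l>k}z^l$, whose $L^2$ norm is at most $\theta_k$. Lemma \ref{stab} gives
\[
\|\varrho^k(T_0+t)-r^k(\cdot-c_kte_1)\|\leqslant2^{-k},\qquad0\leqslant t\leqslant1.
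\]
For a.e. $x$, the sequence $\varphi_k(x)$ is nondecreasing or eventually zero. Let $\varphi$ be its limit. It has mean $\frac13$, takes values in $\{0\}\cup[\frac13,\frac23]$, and vanishes on $I_0$. By item 4 of Proposition \ref{train}, $\varrho^k$ converges weakly on $(T_0,T)\times\T^2$ to the stationary state
\[
(\rho_1,\rho_2,\rho_3)=P(\varphi(x)),\qquad\text{for which}\qquad\rho_1+\rho_2=\alpha(2+\varphi).
\]

\medskip\noindent\emph{Step 3: the limit is not a solution.} Suppose that this state solves \eqref{sys} on $(T_0,T)$ with $\eps=0$ and some pressure $p$. Each $z_i^k$ is divergence free and vanishes on a vertical band, so its flux through vertical circles is zero. Averaging the equations in $y$, we find that for a.e. $t$ and each $i$,
\[
\rho_i\,(u_i-W)\ \text{ does not depend on }x,\qquad\text{where }W=\frac\alpha3+\partial_x\int_{\T}p\,dy.
\]
Since $3\alpha+\beta=1$, we have $\sum_i\rho_iu_i=\alpha(2+\varphi)-\beta$. Summing over $i$ shows that $W-\alpha\varphi$ does not depend on $x$. Its mean is zero, so $W=\alpha\varphi$. Summing over $i=1,2$ only, we find that
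\[
\alpha(2+\varphi)(3\alpha-\alpha\varphi)=\alpha^2\big(6+\varphi(1-\varphi)\big)
\]
does not depend on $x$. But $\varphi(1-\varphi)$ vanishes on $I_0$ and is at least $\frac29$ on $\{\varphi>0\}$, and both sets have positive measure. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ACG} N.~Alon, F.~R.~K. Chung, and R.~L. Graham. Routing permutations on graphs via matchings. {\em SIAM J. Discrete Math.}, 7:513--530, 1994.

\bibitem{A} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. {\em Invent. Math.}, 158:227--260, 2004.

\bibitem{BM} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. {\em Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{CJSY} J.~A. Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao. Non-uniqueness of weak solutions to cross-diffusion systems with advection. arXiv:2606.25783, 2026.

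\bibitem{CCS} M.~Colombo, G.~Crippa, and M.~Sorella. Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence. {\em Ann. PDE}, 9, 2023.

\bibitem{D} C.~M. Dafermos. The second law of thermodynamics and stability. {\em Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{De} N.~Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan. {\em C. R. Math. Acad. Sci. Paris}, 337:249--252, 2003.

\bibitem{EP} C.~Elbar and G.~Parker. Interfaces and non-uniqueness in a cross-diffusion system with independent drifts. arXiv:2606.25781, 2026.

\bibitem{G} P.~G\'erard. Microlocal defect measures. {\em Comm. Partial Differential Equations}, 16:1761--1794, 1991.

\bibitem{HT} L.~Huysmans and E.~S. Titi. Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation. arXiv:2307.00809, 2023.

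\bibitem{KM} I.~Kim and A.~R. M\'esz\'aros. On nonlinear cross-diffusion systems: an optimal transport approach. {\em Calc. Var. Partial Differential Equations}, 57:79, 2018.

\bibitem{L} M.~Laborde. On cross-diffusion systems for two populations subject to a common congestion effect. arXiv:1709.09109, 2017.

\bibitem{MM} S.~Makida and H.~Murakawa. Existence of weak solutions to a two-component cross-diffusion system with a common pressure, nonlocal interactions, and growth. arXiv:2612.28232, 2026.

\bibitem{MRS} B.~Maury, A.~Roudneff-Chupin, and F.~Santambrogio. A macroscopic crowd motion model of gradient flow type. {\em Math. Models Methods Appl. Sci.}, 20:1787--1821, 2010.

\bibitem{MP} A.~R. M\'esz\'aros and G.~Parker. Existence theory for a cross-diffusion system with independent drifts: mixing dynamics. arXiv:2603.18770, 2026.

\bibitem{MS} A.~R. M\'esz\'aros and F.~Santambrogio. Advection-diffusion equations with density constraints. {\em Anal. PDE}, 9:615--644, 2016.

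\bibitem{O} F.~Otto. Evolution of microstructure in unstable porous media flow: a relaxational approach. {\em Comm. Pure Appl. Math.}, 52:873--915, 1999.

\bibitem{P} G.~Parker. On the hyperbolic structure of advection-cross-diffusion systems in one spatial dimension. arXiv:2612.37659, 2026.

\bibitem{Sh} A.~I. Shnirelman. The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid. {\em Mat. Sb.}, 128:82--109, 1985.

\bibitem{Sk} J.~Skrzeczkowski. Global solutions to cross-diffusion systems with independent advections in one dimension. arXiv:2603.20153, 2026.

\bibitem{T} L.~Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

\end{thebibliography}
\end{document}
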